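\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\whp}{\textbf{whp}}

\title{Components of sparse random geometric graphs in growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
We determine the orders of the two largest components of the supercritical random geometric graph on the $d$-dimensional sphere, where $d$ may depend arbitrarily on the number of vertices $n$. Earlier results required the dimension to be either fixed or at least a power of $\log n$.

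Suppose that the edge probability is $c/n$ for a constant $c>1$, and let $y(c)$ be the probability that a branching process with Po$(c)$ offspring survives. We show that whenever $d\to\infty$, however slowly, the largest component typically has $(y(c)+o(1))n$ vertices. For all $d\ge d_0(c)$, the second largest component typically has order
\[
\Theta\left(\log n\cdot\max\left\{1,\frac{(\log n)^{1/(d-1)}}{\sqrt d}\right\}\right),
\]
where the implicit constants do not depend on $d$.

This gives a sharp threshold at $d\approx 2\log\log n/\log\log\log n$. Above it, the two largest components have the same asymptotic orders as in $G(n,c/n)$, leading constants included. Below it, the second largest component is super-logarithmic.
\end{abstract}

\section{Introduction}
\subsection{Background and motivation}
The \textit{random geometric graph} $G_d(n,p)$ has as its vertices $n$ independent uniform points of the sphere $\mathbb S^d\subseteq\mathbb R^{d+1}$. Two points are adjacent if their angular distance is at most $r$, where $r$ is chosen so that this happens with probability $p$. Graphs of this kind go back to Gilbert \cite{Gil}; see \cite{Pen03} for the theory in fixed dimension and \cite{DDC} for a survey covering high dimension. We write $L_1$ and $L_2$ for the orders of the largest and the second largest component of a graph.

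The benchmark for component sizes is the theorem of Erd\H{o}s and R\'enyi \cite{ER}. For $c>1$ let $y(c)$ be the positive root of $y=1-e^{-cy}$, and for $c>0$ let
\[
I(c)=c-1-\log c.
\]
If $c>1$, then \whp\footnote{With high probability, meaning with probability $1-o(1)$ as $n\to\infty$.} the binomial random graph $G(n,c/n)$ satisfies
\begin{equation}\label{eq:ER}
L_1=(y(c)+o(1))n\qquad\text{and}\qquad L_2=(1+o(1))\frac{\log n}{I(c)}.
\end{equation}

Geometric graphs of fixed dimension behave differently. For Poisson points in a $d$-dimensional cube, the supercritical graph has a unique giant component, but $L_2$ is of order $(\log n)^{d/(d-1)}$, with constants depending on $d$ \cite[Chapter 10]{Pen03}; see \cite{LLMS} for a percolated planar version. Penrose \cite{Pen96} proved that for continuum percolation in $\mathbb R^d$ with mean degree $c$, the percolation probability tends to $y(c)$ as $d\to\infty$. This corresponds to letting first $n$ and only then $d$ tend to infinity.

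At the other extreme, Devroye, Gy\"orgy, Lugosi, and Udina \cite{DGLU} showed that $G_d(n,p)$ approaches $G(n,p)$ in total variation when $d$ is very large. For $p=c/n$, Liu, Mohanty, Schramm, and Yang \cite{LMSY} proved this for $d\gg\log^{36}n$, so \eqref{eq:ER} holds in that range. Bangachev and Bresler \cite{BB} sandwiched $G_d(n,p)$ between two binomial random graphs, which transfers monotone parameters such as $L_1$, again for $d$ at least poly-logarithmic. When $d\ll\log^3n$, the two models can be told apart by counting triangles \cite{BDER}.

This leaves the problem of finding the component structure in all intermediate dimensions and, in particular, of deciding in which dimensions \eqref{eq:ER} holds. Hu \cite{Hu} recently settled the corresponding problem for connectivity, where the average degree is logarithmic, and there the answer is the same in all dimensions.

\subsection{Main results}
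We solve this problem for every constant average degree $c>1$. The answer is expressed in terms of
\[
\alpha=\frac{(\log n)^{1/(d-1)}}{\sqrt d}\qquad\text{and}\qquad \ell=\max\{1,\alpha\}\cdot\log n.
\]
\begin{theorem}\label{th:upper}
For every $c>1$ there are constants $d_0$ and $A$ such that the following holds for every $d=d(n)\ge d_0$. \textbf{Whp}, $G_d(n,c/n)$ satisfies $L_1\ge n/A$ and $L_2\le A\ell$. If moreover $d\to\infty$, then \whp{} $L_1=(y(c)+o(1))n$.
\end{theorem}
Note that there is no upper bound on $d$ and no condition on its rate of growth. Some lower bound $d_0(c)$ is needed, since in each fixed dimension the critical average degree exceeds one. Our second result shows that the bound on $L_2$ is attained throughout this range.
\begin{theorem}\label{th:lower}
For every $c>1$ there are constants $d_0$ and $A$ such that, for every $d=d(n)\ge d_0$, \whp{} $G_d(n,c/n)$ satisfies $L_2\ge\ell/A$.
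\end{theorem}
Thus, for $d\ge d_0$, the second largest component is logarithmic if and only if $\alpha=O(1)$. When $\alpha\to0$ we also find the leading constant, and it matches that of the subcritical regime.
\begin{theorem}\label{th:sharp}
Let $c>0$ be a constant and let $d=d(n)\to\infty$.
\begin{enumerate}[(a)]
\item If $c>1$ and $\alpha\to0$, then \whp{} $G_d(n,c/n)$ satisfies $L_2=(1+o(1))\log n/I(c)$.
\item If $c<1$, then \whp{} $G_d(n,c/n)$ satisfies $L_1=(1+o(1))\log n/I(c)$.
\end{enumerate}
\end{theorem}
Let $d^*=2\log\log n/\log\log\log n$, and fix $c>1$ and $\epsilon>0$. If $d\ge(1+\epsilon)d^*$, then $\alpha\to0$ and \eqref{eq:ER} holds in full. If $d_0\le d\le(1-\epsilon)d^*$, then $\alpha\to\infty$ and \whp{} $L_2=\omega(\log n)$.

\subsection{Comparison to previous results}
Theorems \ref{th:upper} and \ref{th:sharp} lower the dimension required for \eqref{eq:ER} from a power of $\log n$ to $(1+o(1))d^*$, which is optimal by Theorem \ref{th:lower}. For large fixed $d$ we recover the exponent $d/(d-1)$ of \cite{Pen03}, now on the sphere, and we find that the constant in front of it has order $d^{-1/2}$.

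The main estimate behind these results, Proposition \ref{p:tail}, says that the probability of a large non-giant component is exponentially small in the isoperimetric profile. Diskin, Easo, Ramanan Radhakrishnan, Sudakov, and Tassion \cite{DERST} proved a bound of this form for supercritical bond percolation on every infinite transitive graph. Their constant depends on the graph, and their starting point is the existence of an infinite cluster. We need a constant that is independent of $d$, and we must also prove that large components exist for every $c>1$. Hartarsky, Severo, and Teixeira \cite{HST} give a general isoperimetric criterion for the existence of large components in independent bond percolation.

Several ingredients are borrowed. Merging well-spread large components by sprinkling is due to Ajtai, Koml\'os, and Szemer\'edi \cite{AKS}. Lemma \ref{l:small}(a) is a continuum version of the gap in component orders that Diskin and Krivelevich \cite{DK} derive from almost optimal expansion of small sets. Bounding the probability of a cluster through its contacts with another cluster follows Hutchcroft \cite{Hut} and \cite{DERST}, and the latter paper also applies the FKG inequality at points lying between two sets. The passage from cluster tails to anchored isoperimetry follows Pete \cite{Pete}, and ghost fields are classical \cite{AB}. The new step is Lemma \ref{l:key}, which yields a differential inequality for an exponential moment of the number of contacts. It turns a crude isoperimetric property of the random graph into a sharp tail bound, and it can be iterated over scales.

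\subsection{Structure of the paper}
Section \ref{s:prelim} introduces a Poisson version of the model and the geometric estimates. We prove Theorem \ref{th:upper} in Section \ref{s:upper}, Theorem \ref{th:sharp} in Section \ref{s:sharp}, and Theorem \ref{th:lower} in Section \ref{s:lower}. Section \ref{s:disc} lists some remaining questions.

\section{Preliminaries}\label{s:prelim}
Throughout, $d\ge40$ and $m=1/p$ is large. Constants never depend on $d$ or $m$, and the value of $C$ may change between occurrences. Logarithms are natural, and we omit rounding.

Let $\Sigma=\mathbb S^d\times[0,1]$, and let $\mu$ be the uniform measure on $\Sigma$ of total mass $m$. The two coordinates of a point are its \textit{position} and its \textit{mark}. Points are adjacent if their positions are within angular distance $r$. Let $N(x)$ be the set of points adjacent to $x$, including $x$, so that $\mu(N(x))=1$. Put
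\[
N(S)=\bigcup_{x\in S}N(x),\qquad A^C=\Sigma\setminus A,\qquad e(A,B)=\int_A\mu(N(x)\cap B)\dmu(x).
\]
A \textit{cylinder} is a set of the form $A_0\times[0,1]$. It is a \textit{cap} if $A_0$ is a spherical cap.

Let $(\omega_t)_{t\ge0}$ be Poisson processes of intensity $t\mu$, increasing in $t$ with independent increments. We identify a finite set of points with the graph it spans. Let $\cC_t(x)$ be the component of $x$ in $\omega_t\cup\{x\}$, and let $\pi_t(s)=\PP[|\cC_t(x)|=s]$, which does not depend on $x$. For a set $S$ of vertices, $\partial S$ is the set of vertices outside $S$ with a neighbour in $S$. If $p=c/n$, then $\omega_c$ conditioned on having $n$ points is $G_d(n,p)$. Hence, for every graph property $\mathcal P$,
\begin{equation}\label{eq:depo}
\PP[G_d(n,c/n)\in\mathcal P]\le3\sqrt n\cdot\PP[\omega_c\in\mathcal P].
\end{equation}

We use the following standard facts \cite[Chapters 4 and 18--20]{LP}, where $D_zf(\omega)=f(\omega\cup\{z\})-f(\omega)$.
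\begin{itemize}
\item \textit{Mecke's formula.} For $f\ge0$, the expected sum of $f(x_1,\dots,x_k,\omega_t)$ over $k$-tuples of distinct points of $\omega_t$ is $t^k\int\EE f(x_1,\dots,x_k,\omega_t\cup\{x_1,\dots,x_k\})\dmu^k$.
\item \textit{The FKG inequality.} Increasing events are positively correlated.
\item \textit{Russo's formula and the Poincar\'e inequality.} If $|f(\omega)|\le e^{C(1+|\omega|)}$, then
\[
\frac{\mathrm d}{\mathrm dt}\EE f(\omega_t)=\int\EE D_zf(\omega_t)\dmu(z),\qquad \mathrm{Var}f(\omega_t)\le t\int\EE(D_zf(\omega_t))^2\dmu(z).
\]
\end{itemize}
Mecke's formula also gives the usual \textit{Markov property}. Given $\cC_t(x)$, the processes $(\omega_\tau)_{\tau\le t}$ outside $N(\cC_t(x))$ have their unconditioned law. Likewise, given the union $X$ of the components of $\omega_t$ meeting a fixed set $\Gamma$, the process outside $N(X)\cup\Gamma$ has its unconditioned law.

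We \textit{explore} a component as follows. Start with the region $N(x)$, or with the region $\Gamma$ when exploring $X$, and scan it in order of increasing mark, finding the points of the process one at a time. Then, for each found point $q$ in order of discovery, scan the unscanned part of $N(q)$ in the same way. Measured in scanned volume, points are found at rate $t$. A random function $f$ is \textit{predictable} if $f(z)$ is determined by $z$ and by the points found before $z$ is scanned. The next lemma is the exponential supermartingale of a marked point process (see \cite[Chapter VIII]{Bre}).
\begin{lemma}\label{l:mart}
Let $f$ be bounded and predictable. Explore $\omega_t$, or its restriction to a fixed set, until the exploration ends or a prescribed number of points is found. Then
\[
\EE\exp\Big\{\sum_{q\text{ found}}f(q)-t\int_{\text{scanned}}(e^f-1)\dmu\Big\}\le1.
\]
\end{lemma}

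We also need the rearrangement inequality of Baernstein and Taylor \cite{BT}.
\begin{lemma}\label{l:rearr}
Among all sets $A\subseteq\Sigma$ of a given measure, a cap maximises $e(A,A)$, and hence minimises $e(A,A^C)=\mu(A)-e(A,A)$.
\end{lemma}
The result of \cite{BT} is the case of cylinders. In general, $e(A,A)$ is a quadratic form with a bounded kernel in the fibre density of $A$. This density is a weak limit of indicators with the same integral, so the general case follows.

Define the isoperimetric profile, and the function that describes it, by
\[
\Phi(v)=\inf\{e(A,A^C)\colon\mu(A)\ge v,\ \mu(A^C)\ge v\},\qquad h(v)=\min\{1,\sqrt d\,v^{-1/d}\}.
\]
Note that $vh(v)$ is increasing and that $vh(v)\ge v^{0.9}$ for $v\ge1$.
\begin{lemma}\label{l:iso}
There is an absolute constant $c_1>0$ such that the following holds.
\begin{enumerate}[(a)]
\item $\Phi(v)\ge c_1v^{1-1/d}$ for all $v\ge1$, and $\Phi(v)\ge c_1vh(v)$ for $1\le v\le m^{1/3}$.
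\item For every $\eta>0$ there is $\zeta>0$ such that, if $d,m\ge1/\zeta$ and $1\le s\le\min\{\sqrt m,(\zeta\sqrt d)^d\}$, then $e(A,A)\le\eta s$ whenever $\mu(A)\le s$.
\item A cap $A$ of measure $v\in[d^{d/2},m/2]$ satisfies $e(A,A^C)\le10vh(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V(u)=\int_0^u\sin^{d-1}w\,\mathrm dw$, so a cap of radius $\rho$ has measure $V(\rho)/V(r)$. The function $V$ is log-concave, as the integral of a log-concave function. Concavity of the sine gives $V(ku)\le k^dV(u)$ for $k\ge1$ and $ku\le\pi$. For $u\le\pi/2$ we have
\[
V(u/2)\le2^{-d/2}V(u)\qquad\text{and}\qquad\max\{d\cot u,\sqrt d/2\}\le V'(u)/V(u)\le d/u.
\]
Here the first bound uses $\sin(w/2)\le\sin w/\sqrt2$. The lower bounds on $V'/V$ use $V(u)\le\sin^du/(d\cos u)$, and log-concavity together with $V(\pi/2)\le2/\sqrt d$.

Let $A$ be a cap of measure $v\in[1,m/2]$ and radius $\rho\in[r,\pi/2]$. Using also $2w/\pi\le\sin w\le w$, we get
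\begin{equation}\label{eq:radius}
v^{1/d}\le\rho/r\le(\pi/2)v^{1/d}.
\end{equation}
Choose $x\in A$ uniformly and then $x'\in N(x)$ uniformly, and let $\beta=\PP[x'\notin A]=e(A,A^C)/v$. Let $\phi$ and $\phi'$ be the distances of $x$ and $x'$ from the centre of $A$, and let $w$ be their distance from each other. Then
\[
\cos\phi'=\cos w\cos\phi+\xi\sin w\sin\phi,
\]
where $\phi,w,\xi$ are independent, and $\xi$ is symmetric with $\EE\xi^2=1/d$ and $\EE\xi^4\le3/d^2$. Moreover, $\PP[w<r/2]\le2^{-d/2}$ and $\PP[\rho-\phi>u]\le\exp\{-uV'(\rho)/V(\rho)\}$. Put $\Lambda=\sqrt d\,r\cot\rho$.

By the Paley--Zygmund inequality, with probability bounded away from zero we have $w\ge r/2$ and $\xi\le-1/(2\sqrt d)$. If also $\rho-\phi<\min\{\rho/2,r/(4\pi\sqrt d)\}$, then $\cos\phi'\le\cos\phi-r\sin\rho/(4\pi\sqrt d)<\cos\rho$. Therefore
\begin{equation}\label{eq:exit}
\beta=\Omega\big(\min\{1,\max\{\Lambda,r\}\}\big).
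\end{equation}
If $x'\in A$ and $w\ge r/2$, then $\frac{r^2}{10}\cos\rho\le(1-\cos w)\cos\rho\le(\rho-\phi+r|\xi|)\sin\rho$. Since $\EE[\rho-\phi]\le\tan\rho/d$, Markov's inequality gives
\begin{equation}\label{eq:stay}
1-\beta\le2^{-d/2}+10(\Lambda^{-2}+\Lambda^{-1}).
\end{equation}

If $\rho\le\pi/4$, then $\Lambda\ge\sqrt d\,v^{-1/d}/2$ by \eqref{eq:radius}. If $\rho>\pi/4$, then $r\ge v^{-1/d}/2$ and $v\ge2^{-d-1}m$. If in the latter case $v\le\sqrt m$, then $v\le2^{d+1}$, and so $r\ge1/8$. Thus \eqref{eq:exit} gives $\beta=\Omega(v^{-1/d})$ always, and $\beta=\Omega(h(v))$ for $v\le\sqrt m$. As $v^{1-1/d}\ge m^{1/3}$ for $v>\sqrt m$, part (a) follows from Lemma \ref{l:rearr}.

For (b), by Lemma \ref{l:rearr} and \eqref{eq:stay} it suffices to show that $\Lambda$ is large for the cap of measure $s$. If $\rho\le\pi/4$, then $\Lambda\ge1/(2\zeta)$. Otherwise $\Lambda\ge\sqrt d\cos\rho/8$. This tends to infinity as $d,m\to\infty$, because the cap covers at most an $m^{-1/2}$ fraction of the sphere, and a coordinate of a uniform point multiplied by $\sqrt d$ is asymptotically standard normal.

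For (c), if $x'\notin A$ then $\rho(\rho-\phi)/5\le\cos\phi-\cos\rho\le r^2/2+r\rho|\xi|$. The density of $\phi$ is at most $d/\rho$, so $\beta\le5(dr^2/\rho^2+\sqrt d\,r/\rho)\le10h(v)$ by \eqref{eq:radius}.
\end{proof}

\section{Proof of Theorem \ref{th:upper}}\label{s:upper}
We begin with an outline. We declare a small proportion of the points to be \textit{ghosts}. Suppose that a large component $\cC$ contains no ghost, and let $X$ be the union of the components that do contain one, at a slightly lower intensity. If $X$ comes close to $\cC$ in many places, then sprinkling is very likely to join them. So we aim to show that an exponential moment of the number of such contacts grows, as the intensity increases, at a rate proportional to $\Phi$.

This is done in Sections \ref{s:key} and \ref{s:sprinkle}, assuming that with constant probability all connected sets of order up to $K$ through a given point have moderately large boundary. The resulting tail bound implies the same assumption up to $K^2$. In Section \ref{s:scales} we iterate this, starting from the estimates of Section \ref{s:small}. Section \ref{s:unique} shows that the giant component is unique. Throughout, $b>1$ is a constant upper bound on the intensity.

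\subsection{Small components are close to branching processes}\label{s:small}
Let $Z_t$ be the total progeny of a branching process with Po$(t)$ offspring.
\begin{lemma}\label{l:small}
Let $t\in[1,b]$, let $s\in\mathbb N$, and write $\cC=\cC_t(x)$. Suppose that $e(A,A)\le\eta s$ whenever $\mu(A)\le s$. Then
\begin{enumerate}[(a)]
\item $\pi_t(s)\le\exp\{-(I(t)-e^t\eta)s\}$;
\item $\big|\PP[|\cC|\ge s]-\PP[Z_t\ge s]\big|\le2t^2\eta s$.
\end{enumerate}
Without this assumption, we have
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item $\PP[|\cC|=s,\ \mu(N(\cC))\le s/(4b)]\le e^{1-s/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Explore $\cC$, and let $g(z)=\mu(N(z)\cap N(S))\in[0,1]$, where $S$ consists of $x$ and the points found before $z$ is scanned.

(a) Suppose that $|\cC|=s$, and put $U=N(\cC)$. Then $\sum_qg(q)=s-\mu(U)$ and $\int_Ug\dmu\le e(U,U)\le\eta s$. Take $f=(t-1)g-\log t$, so that $t(e^f-1)\le1-t+e^tg$. The exponent in Lemma \ref{l:mart} is then at least
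\[
(t-1)(s-\mu(U))-(s-1)\log t+(t-1)\mu(U)-e^t\eta s\ge(I(t)-e^t\eta)s,
\]
and Markov's inequality applies.

(b) The region scanned for a found point $q$ has measure $1-g(q)$. Give $q$ a further Po$(tg(q))$ artificial children, each starting an independent branching process. The resulting tree has order distributed as $Z_t$. The two events in (b) agree unless one of the first $s-1$ found points has an artificial child, which has probability at most $t\,\EE\sum_qg(q)$, summed over those points. Lemma \ref{l:mart} with $f=g$ and Jensen's inequality give $\EE\sum_qg(q)\le2t\eta s$.

(c) Apply Lemma \ref{l:mart} with $f=1$.
\end{proof}

The next lemma converts bounds on $\pi_t$ into isoperimetric information.
\begin{lemma}\label{l:boundary}
Let $t\le b$ and $0<k\le s$. The expected number of connected sets $S\ni x$ in $\omega_t\cup\{x\}$ with $|S|=s$ and $|\partial S|\le k$ is at most $(ebs/k)^k\pi_t(s)$.
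\end{lemma}
\begin{proof}
Use Mecke's formula to integrate over $S$. For given $S$, the variable $|\partial S|$ is Poisson with mean at most $bs$. Hence $\PP[|\partial S|\le k]/\PP[\partial S=\varnothing]\le\sum_{i\le k}(bs)^i/i!\le(ebs/k)^k$. Integrating $\PP[\partial S=\varnothing]$ gives $\pi_t(s)$.
\end{proof}

\subsection{Many points create contacts}\label{s:key}
Fix $\theta>0$ and $s_0\in\mathbb N$. In this subsection and the next, constants depend only on $b,\theta$ and $s_0$. We call an intensity $t$ \textit{$K$-good} if, with probability at least $3\theta$, the graph $\omega_t\cup\{x\}$ satisfies
\begin{equation}\label{eq:good}
|\cC_t(x)|\ge s_0,\quad\text{and}\quad|\partial S|\ge|S|^{2/3}\text{ for every connected }S\ni x\text{ with }s_0\le|S|\le K.
\end{equation}
Note that \eqref{eq:good} implies $|\cC_t(x)|>K$. Given $K$, put $\gamma=K^{-1/2}$ and $\Gamma=\mathbb S^d\times[0,\gamma]$. Points of the process in $\Gamma$ are \textit{ghosts}. We measure the contacts of a finite set $Q$ with a region $U$ by
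\[
T_U(Q)=\sum_{q\in Q}\mu(N(q)\cap U).
\]
\begin{lemma}\label{l:key}
There is a constant $C$ for which the following holds. Let $K\ge C$, let $t\in[1,b]$ be $K$-good, and let $0<\epsilon\le1$. Let $U$ be a cylinder and let $\Gamma\setminus U\subseteq B\subseteq U^C$, with $\mu(U),\mu(B)\ge v$. Put $F=(U\cup B)^C$, and for $z\notin U$ let $Q_z$ be the component of $z$ in $(\omega_t\cap F)\cup\{z\}$. Then
\[
\Psi:=\int_B\EE\big[e^{\epsilon T_U(Q_z)}-1\big]\dmu(z)\ge e^{-C/\epsilon}\,\Phi(v).
\]
\end{lemma}
\begin{proof}
We use the process $\omega=\omega_t$ on all of $\Sigma$. Put
\[
\epsilon_1=\frac{\epsilon}{2b},\qquad M=\frac{4\log(2b)}{\epsilon_1},\qquad j_0=2s_0+2+64M,\qquad D=\frac{16}{\theta^2}.
\]
For $z\notin U$, let $k(z)$ be the number of points of $\omega\cap U$ with a neighbour in $Q_z$. For $x\in F$, let $j(x)$ be the length of a shortest path from $x$ to $\omega\cap U$ whose other vertices lie in $Q_x$. Call $x\in F$
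\begin{itemize}
\item \textit{rich} if $j(x)\le j_0$ or $Mj(x)\le k(x)$, where $j(x)=\infty$ if there is no such path;
\item \textit{linked} if some point of $\omega\cap B$ has a neighbour in $Q_x$.
\end{itemize}
By convention, all points of $U$ are rich and all points of $B$ are linked. Both properties are increasing in $\omega$.

\begin{claim}\label{c:dich}
Every $x\in F$ is rich or linked with probability at least $2\theta$.
\end{claim}
We first finish the proof assuming the claim. Let $W$ consist of $U$ and of all $x\in F$ that are rich with probability at least $\theta$. Every $x'\notin W$ is then linked with probability at least $\theta$. Since $U\subseteq W\subseteq B^C$, we have $e(W,W^C)\ge\Phi(v)$.

Call a vertex \textit{tame} if, for every $i\ge0$, at most $D(2b)^i$ vertices lie within graph distance $i$ of it. Fix adjacent $x\in W$ and $x'\notin W$, and consider $\omega\cup\{x,x'\}$. By the FKG inequality, with probability at least $\theta^2$ the point $x$ is rich and $x'$ is linked. Counting paths, the expected number of vertices within distance $i$ of $x$ is at most $2(i+1)b^i$. So $x$ fails to be tame with probability at most $\sum_i2(i+1)2^{-i}/D=\theta^2/2$.

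Let $Y$ be the set of tame rich points of $\omega\cap W$ that have a linked neighbour in $\omega\setminus W$. A tame point has at most $2bD$ neighbours, so Mecke's formula for pairs gives
\begin{equation}\label{eq:many}
\EE|Y|\ge\frac{\theta^2}{4bD}\,\Phi(v).
\end{equation}

We now bound $|Y|$ from above. Each $x\in Y$ can be assigned to some $z\in\omega\cap B$ such that either $x\in Q_z\cap F$, or $x$ is one of the $k(z)$ points of $\omega\cap U$ adjacent to $Q_z$. In the first case $Q_x\subseteq Q_z$, so $j(x)\le j_0+k(z)/M$. Thus, in both cases, $x$ is within distance $J=j_0+k(z)/M$ of one of those $k(z)$ points. The tame points within distance $J$ of a given point all lie within distance $2J$ of any one of them. Hence the number of points assigned to $z$ is at most
\[
k(z)\,D(2b)^{2J}=D(2b)^{2j_0}\,k(z)e^{\epsilon_1k(z)/2}\le\frac{D(2b)^{2j_0}}{\epsilon_1}\big(e^{\epsilon_1k(z)}-1\big).
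\]
For fixed $z\in B$ and given $Q_z$, the variable $k(z)$ is Poisson with mean at most $bT_U(Q_z)$. Therefore $\EE e^{\epsilon_1k(z)}\le\EE e^{\epsilon T_U(Q_z)}$, and Mecke's formula yields $\EE|Y|\le bD(2b)^{2j_0}\Psi/\epsilon_1$. Since $j_0=O(1/\epsilon)$, comparing with \eqref{eq:many} proves the lemma.
\end{proof}

\begin{proof}[Proof of Claim \ref{c:dich}]
If $x$ is not linked, then $Q_x$ is the component of $x$ in $(\omega\setminus U)\cup\{x\}$, and it contains no ghost. As $U$ is a cylinder, that component depends only on the positions of the points. So the probability that $x$ is not linked and $|Q_x|>K$ is at most $(1-\gamma)^K\le\theta$. It remains to show that if \eqref{eq:good} holds, $x$ is not linked and $|Q_x|\le K$, then $x$ is rich.

In this situation $k(x)=|\partial Q_x|\ge1$, so $j=j(x)$ is finite. We may assume that $j>j_0$. For $i<j$, the ball $S_i$ of radius $i$ about $x$ in $\omega\cup\{x\}$ is contained in $Q_x$ and has more than $i$ points. For $s_0\le i\le j-2$, \eqref{eq:good} gives $|S_{i+1}|\ge|S_i|+|S_i|^{2/3}$, whence $|S_{i+1}|^{1/3}\ge|S_i|^{1/3}+1/4$. Thus $|Q_x|^{1/3}\ge(j-1-s_0)/4\ge j/8$. Applying \eqref{eq:good} to $Q_x$, we get $k(x)\ge j^2/64\ge Mj$.
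\end{proof}

\subsection{Large components typically contain a ghost}\label{s:sprinkle}
For a cylinder $U$, let $X_\tau^U$ be the union of the components of $\omega_\tau\setminus U$ that contain a ghost, and let $B_\tau^U=(N(X_\tau^U)\cup\Gamma)\setminus U$. Write $\cG$ for the event that $\cC_t(x)\setminus\{x\}$ contains no ghost.
\begin{lemma}\label{l:sprinkle}
There is a constant $C$ for which the following holds. Let $K\ge C$, let $0<\delta\le1$ and $1+2\delta\le t\le b$, and suppose that all intensities in $[t-2\delta,t-\delta]$ are $K$-good. Then, for $U=N(\cC_t(x))$ and every $v>0$,
\[
\PP\big[\cG,\ \mu(U)\ge v,\ \mu(B^U_{t-2\delta})\ge v\big]\le\exp\{-e^{-C/\delta}\Phi(v)\}.
\]
\end{lemma}
\begin{proof}
Let $\epsilon=\delta/(2+4b)$. First fix a cylinder $U$ with $\mu(U)\ge v$, and define
\[
H_U(\tau)=\EE\big[e^{\epsilon T_U(X^U_\tau)}\,\mathbf 1\{\mu(B^U_\tau)\ge v\}\big].
\]
The functional inside the expectation is increasing. Adding a point $z\in B=B_\tau^U$ enlarges $X_\tau^U$ by exactly the set $Q_z$ of Lemma \ref{l:key}, and so multiplies the exponential by $e^{\epsilon T_U(Q_z)}$. Given $X^U_\tau$, the process on $(U\cup B)^C$ is Poisson. Hence Russo's formula and Lemma \ref{l:key} give $H_U'(\tau)\ge e^{-C/\epsilon}\Phi(v)H_U(\tau)$ on $[t-2\delta,t-\delta]$. Integrating,
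\begin{equation}\label{eq:growth}
\EE\,e^{\epsilon T_U(X^U_{t-\delta})}\ge\exp\{\delta e^{-C/\epsilon}\Phi(v)\}\cdot\PP[\mu(B^U_{t-2\delta})\ge v].
\end{equation}

Now let $\cC=\cC_t(x)$, $U=N(\cC)$ and $T=T_U(X^U_{t-\delta})$. By the Markov property, \eqref{eq:growth} holds conditionally on $\cC$ whenever $\mu(U)\ge v$. So it suffices to prove that
\begin{equation}\label{eq:moment}
\EE[e^{\epsilon T}\mathbf 1_\cG]\le1.
\end{equation}
Let $T'=\mu(U\cap N(X^U_{t-\delta}))$, which counts contacts without multiplicity.

Condition on $\cC$ and explore $X^U_{t-\delta}$. Apply Lemma \ref{l:mart} with $f(z)=2\epsilon\mu(N(z)\cap U\cap N(S))\le1$, where $S$ is the set of points found so far. Then $\sum_qf(q)=2\epsilon(T-T')$ and $\int(e^f-1)\dmu\le2\int f\dmu\le4\epsilon T'$. By the choice of $\epsilon$,
\begin{equation}\label{eq:m1}
\EE[e^{2\epsilon T-\delta T'}]\le1.
\end{equation}

Next, let $X$ be the union of the components of $\omega_{t-\delta}$ that contain a ghost. Let $\cC'$ be the component of $x$ in $(\omega_t\setminus(N(X)\cup\Gamma))\cup\{x\}$. On $\cG$ we have $X=X^U_{t-\delta}$ and $\cC=\cC'$, and no point of $\omega_t\setminus\omega_{t-\delta}$ lies in $N(\cC')\cap N(X)$. Given $X$ and $\cC'$, this last event has probability $\exp\{-\delta\mu(N(\cC')\cap N(X))\}$. Therefore
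\begin{equation}\label{eq:m2}
\EE[e^{\delta T'}\mathbf 1_\cG]\le1.
\end{equation}
The Cauchy--Schwarz inequality, applied to \eqref{eq:m1} and \eqref{eq:m2}, gives \eqref{eq:moment}.
\end{proof}

We record the main consequence. Suppose that the assumptions of Lemma \ref{l:sprinkle} hold, that $K\le m^{1/5}$, and that $s\le m^{2/5}$. If $|\cC_t(x)|=s$, then $\mu(B^U_{t-2\delta})\ge\gamma(m-s)\ge s$. Marks are independent of positions, so Lemmas \ref{l:small}(c) and \ref{l:sprinkle} give
\begin{equation}\label{eq:tail}
e^{-2\gamma s}\pi_t(s)\le\PP[\cG,\ |\cC_t(x)|=s]\le e^{1-s/2}+\exp\{-e^{-C/\delta}\Phi(s/(4b))\}.
\end{equation}

\subsection{Components of intermediate order are rare}\label{s:scales}
\begin{lemma}\label{l:scales}
For all $1<a<b$ there are $\theta>0$ and $s_0$ such that, if $d$ and $m$ are large enough, then every $t\in[a,b]$ is $m^{1/5}$-good.
\end{lemma}
\begin{proof}
Let $a_0=(1+a)/2$ and $\theta=y(a_0)/5$. Choose $s_0$ so that $I(a_0)s/2\ge s^{3/4}$ for $s\ge s_0$, and
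\[
\sum_{s\ge s_0}(ebs^{1/3})^{s^{2/3}}e^{-s^{3/4}}\le\theta.
\]
By Lemmas \ref{l:iso}(b) and \ref{l:small}(b), for large $d$ and $m$ we have $\PP[|\cC_t(x)|\ge s_0]\ge4\theta$ for all $t\in[a_0,b]$. By Lemma \ref{l:boundary}, such a $t$ is $K$-good provided that
\begin{equation}\label{eq:hyp}
\pi_t(s)\le e^{-s^{3/4}}\qquad\text{for }s_0\le s\le K.
\end{equation}

Let $K_0$ be a large constant, and put $K_{i+1}=K_i^2$, $\delta_i=(\log K_i)^{-1/2}$ and $a_{i+1}=a_i+2\delta_i$. The $\delta_i$ decrease geometrically, so for large $K_0$ all $a_i$ are at most $a$. We prove by induction that \eqref{eq:hyp} holds with $K=K_i$ for all $t\in[a_i,b]$, up to and including the first $i$ with $K_i>m^{1/5}$. This implies the lemma.

For $i=0$, use Lemmas \ref{l:iso}(b) and \ref{l:small}(a), with $d$ and $m$ large in terms of $K_0$. Now assume the statement for some $i$ with $K_i\le m^{1/5}$. Let $t\in[a_{i+1},b]$ and $K_i<s\le K_i^2$. We may apply \eqref{eq:tail} with $K=K_i$ and $\delta=\delta_i$. Here $\gamma s\le s^{3/4}$, so Lemma \ref{l:iso}(a) gives
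\[
\pi_t(s)\le e^{2s^{3/4}}\Big(e^{1-s/2}+\exp\big\{-c_1e^{-C\sqrt{\log s}}(s/(4b))^{0.9}\big\}\Big)\le e^{-s^{3/4}},
\]
since $s>K_0$ and $K_0$ is large in terms of $b,\theta$ and $s_0$.
\end{proof}

One more application of \eqref{eq:tail}, this time with a constant amount of sprinkling, gives the sharp bound.
\begin{proposition}\label{p:tail}
For all $1<a<b$ there are $c_2,C>0$ such that, if $d$ and $m$ are large enough and $t\in[a,b]$, then
\[
\PP[|\cC_t(x)|\ge m^{1/5}]\ge c_2\qquad\text{and}\qquad\pi_t(s)\le Ce^{-c_2sh(s)}\quad\text{for all }s\le m^{1/3}.
\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{l:scales} to the interval $[(1+a)/2,b]$. This gives the first assertion. For the second we may assume $s\ge4b$. Use \eqref{eq:tail} with $K=m^{1/5}$ and $\delta=\min\{1,(a-1)/4\}$. By Lemma \ref{l:iso}(a), $\Phi(s/(4b))\ge c_1sh(s)/(4b)$. The factor $e^{2\gamma s}$ is negligible, since $\gamma=m^{-1/10}$ and $h(s)\ge m^{-1/120}$.
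\end{proof}

\subsection{There is only one large component}\label{s:unique}
Fix $c>1$, and let $b=c+1$, $K=m^{1/5}$ and $\delta=\min\{1,(c-1)/4\}$. Let $d$ be large in terms of $c$, so that all intensities in $[c-2\delta,b]$ are $K$-good. Let $Y_t$ be the number of points of $\omega_t$ in components of order at least $K$. Adding a point with $i$ neighbours changes $Y_t$ by at most $1+iK$. So, for $t\le b$, Mecke's formula and the Poincar\'e inequality give
\begin{equation}\label{eq:conc}
\EE Y_t=tm\,\PP[|\cC_t(x)|\ge K]\qquad\text{and}\qquad\mathrm{Var}\,Y_t=O(m^{7/5}).
\end{equation}
\begin{lemma}\label{l:unique}
With probability $1-O(m^{-3/5})$, at most one component of $\omega_c$ has order greater than $m^{1/3}$.
\end{lemma}
\begin{proof}
Let $\tau=c-2\delta$, and choose a constant $\eta>0$ with $\EE Y_\tau\ge4\eta m$. Call a component $\cC$ of $\omega_c$ \textit{deficient} if at least $\eta m$ points lie in components of $\omega_\tau\setminus\cC$ of order at least $K$. For $m^{1/3}<s\le3cm$, let $\cE_s$ be the event that $\cC_c(x)$ is deficient and has order $s$. Put $U=N(\cC_c(x))$.

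The event $\cE_s$ does not depend on the marks. Condition on everything except the marks, and suppose that $\cE_s$ holds. Then $\cG$ has probability at least $e^{-2\gamma s}$. Independently, each component of $\omega_\tau\setminus U$ of order at least $K$ has no ghost with probability at most $(1-\gamma)^K=o(1)$. By Markov's inequality, $|X_\tau^U|\ge\eta m/2$ with probability at least $1/2$.

On the other hand, Lemma \ref{l:mart} with $f=1$, applied to the exploration of $X^U_\tau$ given $\cC_c(x)$, shows that
\[
\PP\big[|X_\tau^U|\ge\eta m/2,\ \mu(B^U_\tau)\le\eta m/(8b)\big]\le e^{-\eta m/4}.
\]
Let $v=\min\{s,\eta m/2\}/(4b)=\Theta(s)$. Lemmas \ref{l:small}(c), \ref{l:sprinkle} and \ref{l:iso}(a) now give
\[
\tfrac12e^{-2\gamma s}\,\PP[\cE_s]\le e^{1-s/2}+e^{-\eta m/4}+\exp\{-\Omega(s^{1-1/d})\}.
\]
Since $\gamma=m^{-1/10}=o(s^{-1/d})$, we get $\PP[\cE_s]\le\exp\{-m^{1/4}\}$.

By Mecke's formula, \eqref{eq:conc} and Chebyshev's inequality, with probability $1-O(m^{-3/5})$ we have $|\omega_c|\le3cm$ and $Y_\tau\ge3\eta m$, and no component of order greater than $m^{1/3}$ is deficient. Each component of that order then contains more than half of the points counted by $Y_\tau$, so there is at most one.
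\end{proof}

\subsection{Proof of Theorem \ref{th:upper}}
Let $m=n/c$. If $\alpha\le1$, then $h(\ell)=1$. If $\alpha>1$, then
\begin{equation}\label{eq:ell}
\ell^{1/d}=\alpha\sqrt d\cdot d^{-1/(2d)}\qquad\text{and}\qquad\sqrt d\,\ell^{1-1/d}=d^{1/(2d)}\log n.
\end{equation}
In both cases $\ell h(\ell)\ge\log n$, and so $sh(s)\ge\sqrt A\log n$ for $s\ge A\ell$. By Proposition \ref{p:tail}, for a large constant $A$ the expected number of points of $\omega_c$ in components of order in $[A\ell,m^{1/3}]$ is at most $1/n$. Note that $A\ell\le A\log^2n<K$.

Combining this with Lemma \ref{l:unique} and \eqref{eq:conc}, for every fixed $\epsilon>0$ the graph $\omega_c$ satisfies
\[
L_2\le A\ell\qquad\text{and}\qquad\big|L_1-n\,\PP[|\cC_c(x)|\ge K]\big|\le\epsilon n
\]
with probability $1-O(n^{-3/5})$. By \eqref{eq:depo}, the same holds \whp{} in $G_d(n,c/n)$. Since $\PP[|\cC_c(x)|\ge K]\ge c_2$, the first assertion follows.

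Finally, suppose that $d\to\infty$. For fixed $s$, Lemmas \ref{l:iso}(b) and \ref{l:small}(b) give $\PP[|\cC_c(x)|\ge s]\to\PP[Z_c\ge s]$. By Proposition \ref{p:tail}, $\PP[s\le|\cC_c(x)|<K]\le\sum_{j\ge s}Ce^{-c_2j^{0.9}}$. Letting $s\to\infty$, we conclude that $\PP[|\cC_c(x)|\ge K]\to y(c)$. \qed

\section{Proof of Theorem \ref{th:sharp}}\label{s:sharp}
The lower bounds hold in all large dimensions.
\begin{lemma}\label{l:log}
Let $c>0$ with $c\ne1$, and let $0<\eta<1$. If $d$ is large enough in terms of $c$ and $\eta$, then \whp{} $G_d(n,c/n)$ has at least two components of order $s=(1-\eta)\log n/I(c)$.
\end{lemma}
\begin{proof}
Let $\lambda=c(1-n^{-1/3})$ and $t=1+\zeta$, where $\zeta>0$ is a small constant. Explore the component of $x$ until $s-1$ points are found. Let $\mathcal R$ be the event that this happens, and let $w$ be the volume scanned by then. On $\mathcal R$, the law of the stopped exploration at intensity $\lambda$ has density $(\lambda/t)^{s-1}e^{-(\lambda-t)w}$ with respect to its law at intensity $t$. At intensity $\lambda$, no further point is found with conditional probability at least $e^{-\lambda(s-w)}$. Hence
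\[
\pi_\lambda(s)\ge(\lambda/t)^{s-1}e^{-\lambda s}\,\EE[e^{tw}\mathbf 1_{\mathcal R}],
\]
where the expectation is taken at intensity $t$. There $\PP[\mathcal R]$ is bounded away from zero, by Proposition \ref{p:tail}. On $\mathcal R$, the variable $tw$ is the time of the $(s-1)$-th arrival of a rate one Poisson process, so $\PP[\mathcal R,\ tw\le(1-\zeta)s]=o(1)$. Thus $\pi_\lambda(s)\ge\exp\{-(I(c)+2\zeta+o(1))s\}\ge n^{-1+\eta/2}$ for small $\zeta$.

Let $Y$ be the number of components of $\omega_\lambda$ of order $s$. Then $\EE Y=\lambda m\pi_\lambda(s)/s\ge n^{\eta/3}$. A new point $z$ increases $Y$ by at most one, and only if its component has order $s$. It decreases $Y$ by at most the number $k_z$ of components of order $s$ adjacent to $z$. We have $\int k_z\dmu(z)\le sY$, and $k_z$ is at most the degree of $z$, which is Po$(\lambda)$. Treating separately the case where this degree exceeds $\log n$, the Poincar\'e inequality gives
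\[
\mathrm{Var}\,Y\le s\,\EE Y+\lambda s\log n\cdot\EE Y+o(1).
\]
So \whp{} $Y\ge2$, and \whp{} $n-2n^{2/3}\le|\omega_\lambda|\le n$. Fix two components of order $s$, and add independent uniform points until there are $n$ points. The probability that a new point is adjacent to either component is at most $4sn^{2/3}/m=o(1)$.
\end{proof}

It remains to prove the upper bounds. Let $S$ consist of $s\le\sqrt n$ independent uniform points, and put $\sigma=\mu(N(S))/m\le cs/n$. The expected number of components of order $s$ in $G_d(n,c/n)$ is
\begin{equation}\label{eq:first}
\binom ns\EE\big[\mathbf 1_{S\text{ connected}}(1-\sigma)^{n-s}\big]\le e^c\,\frac{n^s}{s!}\EE\big[\mathbf 1_{S\text{ connected}}\,e^{-n\sigma}\big]=e^c\,\frac{n\pi_c(s)}s.
\end{equation}
Fix $\eta>0$, and let $s_1=(1+\eta)\log n/I(c)$.

\paragraph{The supercritical case.} By Theorem \ref{th:upper}, \whp{} $L_2\le A\log n$. Since $\alpha\to0$, we have $(A\log n)^{1/d}=o(\sqrt d)$. Lemmas \ref{l:iso}(b) and \ref{l:small}(a) thus give $\pi_c(s)\le e^{-(I(c)-o(1))s}$, uniformly in $s\le A\log n$. By \eqref{eq:first}, \whp{} no component has order in $[s_1,A\log n]$.

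\paragraph{The subcritical case.} Lemma \ref{l:mart} with $f=-\log c$, together with $\mu(N(\cC))\le|\cC|$, gives $\pi_c(s)\le e^{-I(c)s}/c$ for all $s$. So \whp{} no component has order at least $s_1$: use \eqref{eq:first} for orders up to $\sqrt n$, and \eqref{eq:depo} for larger orders. \qed

\section{Proof of Theorem \ref{th:lower}}\label{s:lower}
When $\alpha$ is large, we obtain a big component by cutting off a cap. The main point is to connect a constant proportion of the points inside the cap, at a cost comparable to that of cutting it off.
\begin{lemma}\label{l:cap}
For every $c>1$ there are $C>0$ and $\psi_0\in(0,1)$ such that the following holds for large enough $d$ and $m$. Let $A$ be a cap of measure $v=R^d\le m^{1/3}$, and suppose that $\psi:=\sqrt d/R\le\psi_0$. Then, with probability at least $e^{-C\psi v}$, some component of $\omega_c$ of order at least $v/C$ is contained in $A$.
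\end{lemma}
\begin{proof}
Let $t=(1+c)/2$ and $s_1=R^5\le m^{1/5}$. Note that $v$ and $\psi v$ are large when $\psi_0$ is small. Call $x$ \textit{sturdy} if $|\cC_t(x)|\ge s_1$ and every connected $S\ni x$ in $\omega_t\cup\{x\}$ with $|S|<s_1$ has $|\partial S|\ge\sqrt\psi\,|S|$. For $|S|\le\psi^{-1/2}$, the second condition follows from the first. For $s<s_1$ we have $h(s)\ge\psi^{5/d}\ge\psi^{1/8}$. So, by Lemma \ref{l:boundary} and Proposition \ref{p:tail}, the probability that a larger set violates the second condition is at most
\[
\sum_{\psi^{-1/2}<s<s_1}\big(eb/\sqrt\psi\big)^{s\sqrt\psi}\,Ce^{-c_2sh(s)}\le\sum_{s>\psi^{-1/2}}Ce^{-c_2s^{0.9}/2}\le\frac{c_2}2.
\]
Thus $x$ is sturdy with probability at least $c_2/2$.

Call a component of $\omega_t\cap A$ \textit{big} if its order is at least $s_1$, and let $Y$ be the number of points in big components. Any other component $S$ of $\omega_t\cap A$ that contains a sturdy point sends at least $\sqrt\psi\,|S|$ edges out of $A$. By Lemma \ref{l:iso}(c), the expected number of edges leaving $A$ is at most $10t^2\psi v$. Hence $\EE Y\ge c_2v/2-10t^2\sqrt\psi\,v\ge c_2v/4$. Since $Y\le|\omega_t\cap A|$, the Paley--Zygmund and Chebyshev inequalities show that, with probability bounded away from zero,
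\[
Y\ge c_2v/8\qquad\text{and}\qquad|\omega_t\cap A|\le2tv.
\]

Suppose that this holds, and choose a point in each of the at most $2tv/R^5$ big components. Follow the geodesic from that point to the centre of $A$ in steps of length $r/4$, with a shorter last step if needed, and place a cap of radius $r/8$ after each step. These small caps lie in $A$, and by \eqref{eq:radius} there are at most $8R$ of them for each big component. If each of them contains a point of $\omega_c\setminus\omega_t$, then all big components are joined inside $A$. A small cap has measure at least $8^{-d}$, so it contains such a point with probability at least $e^{-3d}$. By the FKG inequality, all of them do so with probability at least $\exp\{-48tdv/R^4\}\ge e^{-\psi v/2}$. Hence the event $\cE$ that $\omega_c\cap A$ has a component of order at least $c_2v/8$ satisfies $\PP[\cE]\ge e^{-\psi v}$.

Finally, let $T=T_{A^C}(\omega_c\cap A)$. Then $\EE e^T\le\exp\{2c\,e(A,A^C)\}\le e^{20c\psi v}$, and therefore
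\[
\PP[\cE,\ T\le(20c+2)\psi v]\ge e^{-\psi v}-e^{-2\psi v}.
\]
Given $\omega_c\cap A$, no edge of $\omega_c$ leaves $A$ with probability at least $e^{-cT}$. The lemma follows.
\end{proof}

We can now prove Theorem \ref{th:lower}. Take $C$ and $\psi_0$ from Lemma \ref{l:cap}, fix $\eta\in(0,1)$ with $2C\sqrt\eta\le1/2$, and let $\alpha_0=2/(\eta\psi_0)$. By passing to subsequences, we may assume that either $\alpha\le\alpha_0$ for all $n$, or $\alpha>\alpha_0$ for all $n$. In the first case $\ell\le\alpha_0\log n$, and Lemma \ref{l:log} gives the result.

In the second case let $v=\eta\ell$. By \eqref{eq:ell}, we have $\psi\le2/(\eta\alpha)\le\psi_0$ and $\psi v\le2\sqrt\eta\log n$. So the event of Lemma \ref{l:cap} has probability at least $n^{-1/2}$ for each cap of measure $v$. Let $\rho\ge r$ be the radius of such a cap. The event depends only on the concentric cap of radius $2\rho$. Take a maximal set of centres at pairwise distances at least $4\rho$. The caps of radius $4\rho$ about them cover the sphere, so there are at least $m/(4^dv)$ centres. This is $n^{1-o(1)}$, since $\alpha>1$ implies $4^{d-1}\le\log n$. The corresponding events are independent, so at least two of them hold with probability $1-o(1/n)$. By \eqref{eq:depo}, \whp{} $L_2\ge\eta\ell/C$ in $G_d(n,c/n)$. \qed

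\section{Discussion}\label{s:disc}
We have seen that the two largest components of $G_d(n,c/n)$ forget the geometry at different dimensions. The giant component does so as soon as $d\to\infty$. The second largest does so once all sets of logarithmic measure expand almost perfectly, which happens at $d\approx2\log\log n/\log\log\log n$. Both changes occur far below $\log^3n$, in a range where the graph is still easily distinguished from $G(n,c/n)$.

Our results do not cover dimensions below $d_0(c)$, nor an average degree that tends to one. Also, when $\alpha$ is bounded away from zero, they determine $L_2$ only up to a constant factor. In the window $\alpha=\Theta(1)$, the components found in Lemma \ref{l:log} compete with those of Lemma \ref{l:cap}, and it would be interesting to know where the latter take over.
\begin{question}
Let $c>1$, and suppose that $\alpha$ tends to a constant $a\in(0,\infty)$. Does $L_2/\log n$ converge in probability? If so, for which $a$ is the limit equal to $1/I(c)$?
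\end{question}

\end{document}
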